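\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cu}{\mathrm{Cu}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Homomorphisms to an arbitrary C*-algebra]
{Classification of homomorphisms from one-dimensional NCCW complexes to an arbitrary C*-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A suspension of the Cuntz semigroup is described that determines the homomorphisms from $C_0(0,1]$ to an arbitrary C*-algebra, up to stable approximate unitary equivalence. This answers a question of Robert and Santiago, and it computes the distance between stable unitary orbits within a factor of 3. It is then shown that a Cuntz semigroup with coefficients determines the homomorphisms from any inductive limit of one-dimensional NCCW complexes, again with no hypothesis on the codomain. Examples are given in which simpler versions of these invariants fail.
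\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with deciding when two homomorphisms into a C*-algebra $B$ are approximately unitarily equivalent, if nothing is assumed about $B$. When $B$ has stable rank one, Ciuperca and Elliott \cite{CE} showed that the Cuntz semigroup functor $\Cu$ settles the matter for the domain $C_0(0,1]$. Their theorem was extended to trees in \cite{CES}. Robert \cite{R1} then extended it to the inductive limits of one-dimensional noncommutative CW (NCCW) complexes with trivial $K_1$, using an augmented form of $\Cu$ in the nonunital case.

Robert and Santiago \cite{RS} studied what happens without stable rank one. The natural relation is then \emph{stable} approximate unitary equivalence, in which $B$ is viewed as a corner of $B\otimes\K$ and the unitaries are taken in $(B\otimes \K)^\sim$. They found homomorphisms from $C_0(0,1]$ to $M_2(C(S^2))$, and to a simple AH algebra, that agree on $\Cu$ and are not equivalent. They asked what further data would classify the homomorphisms from $C_0(0,1]$ to an arbitrary C*-algebra. As a first step, they proved that $\Cu(\phi\otimes\id_{C_0(0,1]})$ is enough when $B=\varinjlim C(X_i)\otimes \K$ with $\dim X_i\leq 2$.

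Our first theorem leads to an answer to their question. Let
\[
D_0=\{f\in C([-3,3]^2\times[0,3],M_2)\mid f(s,t,0)\hbox{ is diagonal for all }s,t\}.
\]
For a selfadjoint element $a$ of a unital C*-algebra $B$, define $\Sigma a\in B\otimes D_0$ by
\[
(\Sigma a)(s,t,\tau)=\begin{pmatrix}a-s&\tau\\ \tau&t-a\end{pmatrix}.
\]
We write $\precsim$ for Cuntz comparison, $d_U$ for the distance between unitary orbits, and $d_W$ for the pseudometric of Ciuperca and Elliott (see Section 2). A unital C*-algebra is finite if all its isometries are unitaries.

\begin{theorem}\label{T1}
Let $a$ and $b$ be selfadjoint contractions in a finite unital C*-algebra $B$. If $r\geq0$ and $(\Sigma a-r)_+\precsim(\Sigma b)_+$, then $d_U(a,b)\leq 3r$. Consequently,
\begin{equation}\label{ineq}
d_W(\Sigma a,\Sigma b)\leq d_U(a,b)\leq 3\,d_W(\Sigma a,\Sigma b),
\end{equation}
and $a$ is approximately unitarily equivalent to $b$ if and only if $[(\Sigma a)_+]=[(\Sigma b)_+]$ in $\Cu(B\otimes D_0)$.
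\end{theorem}

Thus a single Cuntz class determines the closed unitary orbit of $a$. Finiteness can always be arranged, since the unitized cone $\Gamma(C)=(C_0(0,1]\otimes C)^\sim$ is finite for every C*-algebra $C$.

\begin{corollary}\label{C1}
Let $B$ be any C*-algebra and let $\phi,\psi\colon C_0(0,1]\to B$ be homomorphisms. Consider $a=\id\otimes\phi(\id)$ and $b=\id\otimes\psi(\id)$ in $\Gamma(B\otimes\K)$, where $\id\in C_0(0,1]$ is the identity function. Then $\phi$ and $\psi$ are stably approximately unitarily equivalent if and only if $[(\Sigma a)_+]=[(\Sigma b)_+]$. The distance between the stable unitary orbits of $\phi(\id)$ and $\psi(\id)$ lies between $d_W(\Sigma a,\Sigma b)$ and $3\,d_W(\Sigma a,\Sigma b)$.
\end{corollary}

The method is not confined to the domain $C_0(0,1]$. The next theorem says that, in the unital case of Robert's uniqueness theorem, stable rank one may be replaced by finiteness once the Cuntz semigroup is taken with coefficients.

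\begin{theorem}\label{T2}
Let $A$ be an inductive limit, with unital connecting maps, of unital one-dimensional NCCW complexes with trivial $K_1$. Let $B$ be a finite unital C*-algebra and let $\phi,\psi\colon A\to B$ be unital homomorphisms. The following are equivalent.

(I) $\phi$ and $\psi$ are approximately unitarily equivalent.

(II) $\Cu(\phi\otimes\id_D)=\Cu(\psi\otimes\id_D)$ for every one-dimensional NCCW complex $D$.

(III) $\Cu(\phi\otimes\id_D)\leq\Cu(\psi\otimes\id_D)$ for every one-dimensional NCCW complex $D$.
\end{theorem}

Finally, we remove the hypotheses on $K_1$ and on $B$ together. Let $\T$ be the Toeplitz algebra. Given $\phi\colon A\to B$, let $\phi^\sim\colon A^\sim\to(B\otimes\K)^\sim$ be its unital extension, and set
\[
\phi^\sharp=\Gamma(\phi^\sim\otimes\id_\T)\colon\ \Gamma(A^\sim\otimes\T)\to\Gamma((B\otimes\K)^\sim\otimes\T).
\]

\begin{theorem}\label{T3}
Let $A$ be any inductive limit of one-dimensional NCCW complexes, let $B$ be any C*-algebra, and let $\phi,\psi\colon A\to B$ be homomorphisms. The following are equivalent.

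(I) $\phi$ and $\psi$ are stably approximately unitarily equivalent.

(II) $\Cu(\phi^\sharp\otimes\id_D)=\Cu(\psi^\sharp\otimes\id_D)$ for every one-dimensional NCCW complex $D$.

(III) $\Cu(\phi^\sharp\otimes\id_D)\leq\Cu(\psi^\sharp\otimes\id_D)$ for every one-dimensional NCCW complex $D$.
\end{theorem}

For unital homomorphisms, (I) is ordinary approximate unitary equivalence, as one sees on compressing the unitaries by $1_B$. So Theorem \ref{T3} gives a complete invariant for the unitaries of any unital C*-algebra, and for the homomorphisms from any A$\mathbb T$ algebra. It also covers the unital embeddings of the Jiang--Su algebra, which need not be unique \cite{Pa}. There are countably many complexes $D$ up to isomorphism, so they may be replaced by their direct sum.

We stress that all three results are uniqueness theorems. We do not describe the range of the invariants.

Earlier results that avoid stable rank one place other conditions on the codomain, such as property (I) of \cite{RS}, or simplicity and $\mathcal Z$-stability in Lin's existence theorem \cite{Lin}. Tracial data do not determine unitary orbits in the absence of regularity \cite{JST,CT}. For unitaries, $\Cu$ is insufficient even in stable rank one \cite{Ca}. The idea of tensoring before applying $\Cu$ is taken from \cite{RS}. It also appears in \cite{ADPS}, and it parallels K-theory with coefficients \cite{DL}.

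Let us describe the proofs. In \cite{CE,CES}, stable rank one guarantees that two embeddings of one Hilbert module in another differ, approximately, by a unitary. In a general C*-algebra this is still true for \emph{homotopic} embeddings. A Cuntz comparison over a coefficient algebra with non-Hausdorff spectrum supplies homotopies that are compatible with direct sums. The main point, Proposition \ref{glue}, is that these one-sided data force the embeddings to be essentially invertible, so that they can be glued into one unitary.

The proof of that proposition is modelled on the standard fact that a monoidal natural transformation is invertible on dualizable objects. The gluing is akin to the rectification of interleavings in \cite{LS}. The pencil $\Sigma a$ resembles Loring's localizer \cite{Lo}, and the loop of Toeplitz operators used in Section 5 is a form of Thouless's pump \cite{Th}.

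\section{Preliminary definitions and results}
Throughout, $C^\sim$ is $C$ with a new unit adjoined, and inductive limits are sequential. A homomorphism and its matrix amplifications are denoted by the same letter.

\subsection{Submodules and unitaries.}
Let $B$ be unital. We let matrices over $B$ act on the Hilbert modules $B^n$ of columns. For a selfadjoint $x\in M_n(B)$ we set
\[
H(x)=\overline{x_+B^n}.
\]
A contraction $c$ is \emph{isometric on} a submodule $H$ if it preserves the inner product of $H$. Equivalently, $c^*c\,\xi=\xi$ for all $\xi\in H$. The relation ``$c$ maps $H(x)$ isometrically into $H(y)$'' says that $c^*cx_+=x_+$ and $y_+^{1/n}cx_+\to cx_+$, so it is preserved by homomorphisms.

For a closed submodule $K\subseteq B^n$, let $\U(K)$ be the set of unitaries $w\in M_n(B)$ such that $w-1$ has range in $K$. Since $w^*-1=-(w-1)w^*$ and $ww'-1=(w-1)w'+(w'-1)$, this is a group. Its elements map $K$ onto $K$ and fix $K^\perp$ pointwise. If $V$ is a matrix with $V^*V=1$ and range in $K$, and $u$ is a unitary, then
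\begin{equation}\label{absorb}
Vu=wV,\quad\hbox{where }w=1+V(u-1)V^*\in\U(K).
\end{equation}

The next lemma is a variant of known results on unitary polar decomposition (see \cite{Pe}). We include a direct proof.

\begin{lemma}\label{isotopy}
Let $x\in M_p(B)$ be selfadjoint and let $K\subseteq B^q$ be a closed submodule. Let $(c_\tau)_{0\leq\tau\leq1}$ be a norm continuous path of contractions in $M_{q,p}(B)$, each isometric on $H(x)$ and with range in $K$. Then for every $\epsilon>0$ there is $w\in\U(K)$ such that $wc_0=c_1$ on $H(x-\epsilon)$.
\end{lemma}

\begin{proof}
Let $J$ be the C*-algebra of those $y\in M_q(B)$ for which $y$ and $y^*$ have range in $K$. Choose $0=\tau_0<\dots<\tau_m=1$ with $\|c_{\tau_{i+1}}-c_{\tau_i}\|<1$. The elements $T_i=1+(c_{\tau_{i+1}}-c_{\tau_i})c_{\tau_i}^*$ of $1+J$ are invertible, and $T_ic_{\tau_i}=c_{\tau_{i+1}}$ on $H(x)$. So $T=T_{m-1}\cdots T_0$ satisfies $Tc_0=c_1$ on $H(x)$.

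Let $e=\min(x_+/\epsilon,1)$, $k=c_0ec_0^*$, and $n=T^*T-1$. Then $k,n\in J$ and
\[
knk=c_0e(c_1^*c_1-c_0^*c_0)ec_0^*=0.
\]
Hence $(kn)^2=0$, and $S=1-kn$ is invertible. Let $\xi\in c_0H(x-\epsilon)$. Then $k\xi=\xi$, so $kn\xi=0$. It follows that $S\xi=\xi$ and
\[
S^*T^*TS\xi=(1-nk)(\xi+n\xi)=\xi.
\]
Thus the unitary $w=TS|TS|^{-1}\in 1+J$ satisfies $w\xi=T\xi$, as required.
\end{proof}

\subsection{The Cuntz semigroup and the pseudometrics.}
For positive elements $x,y$ of a C*-algebra $C$, we write $x\precsim y$ if $d_n^*yd_n\to x$ for some $d_n\in C$. This relation is unchanged on passing to a hereditary subalgebra containing $x$ and $y$. The ordered semigroup $\Cu(C)$ consists of the classes $[x]$ of the elements of $(C\otimes\K)^+$ under the associated equivalence relation (see \cite{CEI}). Inequalities between maps into $\Cu(C)$ are understood pointwise.

\begin{lemma}\label{implement}
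If $x\precsim y$ in $C$ and $\epsilon>0$, there is a contraction $G\in\overline{yC}$ such that $G^*G(x-\epsilon)_+=(x-\epsilon)_+$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.2]{KR}, $(x-\epsilon/2)_+=d^*yd$ for some $d\in C$. Take $G=y^{1/2}d\,f(x)$, where $f(t)=\max(t-\epsilon/2,\epsilon/2)^{-1/2}$.
\end{proof}

For selfadjoint elements $x,y$ of a unital C*-algebra, let $d_U(x,y)=\inf_u\|uxu^*-y\|$, where $u$ runs over the unitaries of that algebra. (The pseudometric called $d_U$ in \cite{RS} is this one, computed in $(B\otimes\K)^\sim$.) Let $d_W(x,y)$ be the infimum of the numbers $r\geq0$ such that
\[
(x-t-r)_+\precsim(y-t)_+\quad\hbox{and}\quad(y-t-r)_+\precsim(x-t)_+\quad\hbox{for all }t\geq0.
\]
If $\|x-y\|\leq r$ and $e=(x-t-r)_+$, then $e^3\leq e(y-t)_+e$. This gives $d_W\leq d_U$, as in \cite{CE,RS}.

\subsection{Cones.}\label{cones}
An isometry in a matrix algebra over $\Gamma(C)$ is a path of isometries starting at a scalar unitary. Its defect projection is a path of projections starting at $0$, so it vanishes. Thus $\Gamma(C)$ is stably finite. If $C$ is unital, we identify $\Gamma(C)$ with $\{f\in C([0,1],C)\mid f(0)\in\C1\}$.

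Let $(u_s)_{0\leq s\leq1}$ be a path of unitaries in $1+C$ from $1$ to $u$. Then $\hat u_N(s)=u_{\min(Ns,1)}$ defines a unitary of $\Gamma(C)$. For $f,f'\in C_0((0,1],C)$ we have
\begin{equation}\label{coneest}
\limsup_{N\to\infty}\|\hat u_Nf\hat u_N^*-f'\|\leq\sup_s\|uf(s)u^*-f'(s)\|.
\end{equation}

Up to a scalar factor and a small perturbation, a unitary $u\in(B\otimes\K)^\sim$ belongs to $1+M_n(B)$ for some $n$. The unitary $\diag(u,u^*)$ is connected to $1$ in $1+M_{2n}(B)$, and it conjugates the corner $B$ as $u$ does. So stable unitary orbits and stable approximate unitary equivalence may be defined using only the unitaries connected to $1$ in $1+B\otimes\K$.

\subsection{One-dimensional NCCW complexes.}
These are the C*-algebras
\[
A=\{(e,f)\in E\oplus C([0,1],F)\mid f(0)=\partial_0(e),\ f(1)=\partial_1(e)\},
\]
where $E$ and $F$ are finite dimensional and $\partial_0,\partial_1\colon E\to F$ are homomorphisms \cite{ELP}. If $A$ is unital then $\partial_0$ and $\partial_1$ are unital. The algebra $A^\sim$ is again such a complex. By the six-term exact sequence, $K_1(A)$ is the cokernel of $K_0(\partial_1)-K_0(\partial_0)$.

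\section{Proof of Theorem \ref{T1}}

\subsection{Gluing unitaries.}
A \emph{grid} consists of numbers $\ell>\eta>0$ and points $t_k=t_0+2k\ell$, for $k=0,\dots,n$. We write $m_k=t_k+\ell$ for the midpoints. Let $\theta\colon\R\to[0,\pi/2]$ be $0$ on $(-\infty,-\eta]$, $\pi/2$ on $[\eta,\infty)$, and linear in between. Set
\[
V=\begin{pmatrix}\sin\theta\\ \cos\theta\end{pmatrix},\qquad
R=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
We apply these matrix functions to selfadjoint elements by functional calculus. Given selfadjoint $a,b\in M_N(B)$, we write
\[
P_t^+=H(a-t),\quad P_t^-=H(t-a),\quad Q_t^+=H(b-t),\quad Q_t^-=H(t-b).
\]

\begin{proposition}\label{glue}
Let $B$ be unital, fix a grid, and let $a,b\in M_N(B)$ be selfadjoint with spectra in $(t_0,t_n)$. Suppose that $W_0,\dots,W_n\in M_N(B)$ are unitaries such that, for $0\leq k<n$,
\begin{equation}\label{link}
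\diag(W_k,W_{k+1})V(a-m_k)=w_kV(b-m_k)\quad\hbox{for some }w_k\in\U(Q^+_{t_k}\oplus Q^-_{t_{k+1}}).
\end{equation}
Then there is a unitary $W\in M_N(B)$ with the following properties.

(i) For $0\leq k\leq n$ we have $W=u_k^-u_k^+W_k$, where $u_k^+\in\U(Q^+_{t_k})$ and $u_k^-\in\U((Q^+_{t_k})^\perp)$.

(ii) $\|WaW^*-b\|\leq3\ell$.
\end{proposition}

\begin{proof}
Fix $k<n$, and write $s=\sin\theta(a-m_k)$ and $c=\cos\theta(a-m_k)$. We have $H(s)=P^+_{m_k-\eta}$ and $H(c)=P^-_{m_k+\eta}$. The right side of \eqref{link} has range in $Q^+_{t_k}\oplus Q^-_{t_{k+1}}$. Hence
\begin{equation}\label{sides}
W_kP^+_{m_k-\eta}\subseteq Q^+_{t_k},\qquad W_{k+1}P^-_{m_k+\eta}\subseteq Q^-_{t_{k+1}}.
\end{equation}

We first show that there is $z_k\in\U(Q^+_{t_k})$ such that
\begin{equation}\label{zigzag}
z_k=W_kW_{k+1}^*\quad\hbox{on }Q^+_{t_{k+1}}.
\end{equation}
Set $\Delta=\diag(W_k,W_{k+1})$ and
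\[
Y=\Delta R(a-m_k)\Delta^*,\qquad Z=Y^*w_kR(b-m_k).
\]
The elements $s$ and $1-c$ have range in $P^+_{m_k-\eta}$. By \eqref{sides}, $Y$ belongs to the group $\U(Q^+_{t_k}\oplus B^N)$. So do $w_k$ and $R(b-m_k)$, and therefore so does $Z$. Since $V$ is the second column of $R$, \eqref{link} gives
\[
Z\begin{pmatrix}0\\1\end{pmatrix}=Y^*\Delta V(a-m_k)=\Delta\begin{pmatrix}0\\1\end{pmatrix}=\begin{pmatrix}0\\W_{k+1}\end{pmatrix}.
\]
As $Z$ and $W_{k+1}$ are both unitary, $Z=\diag(z_k,W_{k+1})$ for some $z_k\in\U(Q^+_{t_k})$.

Let $\xi\in Q^+_{t_{k+1}}$ and put $\xi'=W_{k+1}^*\xi$. By \eqref{sides}, $c\xi'=(W_{k+1}c)^*\xi=0$, and so $s\xi'=\xi'$. Now $R(b-m_k)$ sends $(\xi,0)$ to $(0,-\xi)$. This vector is orthogonal to $Q^+_{t_k}\oplus Q^-_{t_{k+1}}$, so $w_k$ fixes it. Finally,
\[
Y^*\begin{pmatrix}0\\-\xi\end{pmatrix}
=\Delta\begin{pmatrix}c&-s\\s&c\end{pmatrix}\begin{pmatrix}0\\-\xi'\end{pmatrix}
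=\begin{pmatrix}W_k\xi'\\0\end{pmatrix}.
\]
This proves \eqref{zigzag}.

(i) Let $u_n^+=1$ and $u_k^+=(z_kz_{k+1}\cdots z_{n-1})^*\in\U(Q^+_{t_k})$. Put $X_k=(u_k^+W_k)^*$. Then $X_k=W_k^*z_k(u_{k+1}^+)^*$ for $k<n$. Since $u_{k+1}^+$ maps $Q^+_{t_{k+1}}$ onto itself, \eqref{zigzag} shows that $X_k=X_{k+1}$ on $Q^+_{t_{k+1}}$. Hence $X_0=X_k$ on $Q^+_{t_k}$ for every $k$.

Set $W=X_0^*$ and $u_k^-=WX_k$. Then $W=u_k^-u_k^+W_k$. The unitary $u_k^-$ fixes $Q^+_{t_k}$ pointwise, so it belongs to $\U((Q^+_{t_k})^\perp)$.

(ii) By (i) and \eqref{sides}, $WP^+_{m_k-\eta}\subseteq Q^+_{t_k}$ and $WP^-_{m_k+\eta}\perp Q^+_{t_{k+1}}$ for $k<n$. Let $p(t)$ and $q(t)$ be the spectral projections of $WaW^*$ and $b$ for the interval $(t,\infty)$, in the bidual. We get
\[
p(t_k+\ell)\leq q(t_k)\leq p(t_k-\ell),
\]
the first inequality for $0\leq k<n$ and the second for $0<k\leq n$. For the remaining integers $k$, with $t_k=t_0+2k\ell$, the inequalities hold because the spectra lie in $(t_0,t_n)$.

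Every closed interval of length $2\ell$ contains some $t_k$. Hence $p(t+3\ell)\leq q(t)$ and $q(t+3\ell)\leq p(t)$ for all $t\in\R$. Integrating in $t$ gives $-3\ell\leq WaW^*-b\leq3\ell$.
\end{proof}

\subsection{The pencil.}
We will use the following consequence of Dini's theorem. Let $M\colon\R\to M_2$ and $v\colon\R\to\C^2$ be continuous, with $M$ selfadjoint. If $v(\lambda)$ lies in the range of $M(\lambda)_+$ for every $\lambda$, then $v(a)$ has range in $H(M(a))$ for every selfadjoint $a$.

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $(\Sigma a-r)_+\precsim(\Sigma b)_+$. Since $d_U(a,b)\leq2$, we may assume that $r<2/3$. Let $\eta>0$ be such that $\ell=r+4\eta<2/3$. Take the grid with $t_0=-2$ and with $n$ the least integer such that $t_n>1$. All the points $t_k\pm\eta$ lie in $[-3,3]$. We will find unitaries $W_k$ that satisfy \eqref{link}.

By Lemma \ref{implement} there is a contraction $G\in B\otimes D_0$ such that, at each point $(s,t,\tau)$, it is isometric on $H(\Sigma a-r-\eta)$ and has range in $H(\Sigma b)$. Write
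\[
G(s,t,0)=\diag(g^+(s,t),g^-(s,t)).
\]
Then $g^+(s,t)$ is isometric on $P^+_{s+r+\eta}$ and has range in $Q^+_s$. Likewise, $g^-(s,t)$ is isometric on $P^-_{t-r-\eta}$ and has range in $Q^-_t$.

For a real number $\lambda$, the scalar matrix $(\Sigma\lambda)(m+\rho,m-\rho,\tau)$ has eigenvalues
\begin{equation}\label{eig}
\pm|\zeta|-\rho,\quad\hbox{where }\zeta=\lambda-m+i\tau.
\end{equation}
If $\zeta\neq0$, the larger one has the eigenvector $(\sin\vartheta,\cos\vartheta)$, with $\vartheta=(\pi-\arg\zeta)/2$. By Tietze's theorem there is a continuous function $\Theta\colon\R\times[0,3]\to[0,\pi/2]$ such that
\[
\Theta(\lambda,0)=\theta(\lambda),\qquad
\Theta(\lambda,\tau)=\tfrac12(\pi-\arg(\lambda+i\tau))\ \hbox{ if }|\lambda+i\tau|\geq\eta.
\]
Let $V_\tau(\lambda)$ be the column $(\sin\Theta(\lambda,\tau),\cos\Theta(\lambda,\tau))$. Thus $V_0=V$, and $V_\tau(\lambda-m)$ is an eigenvector for the larger eigenvalue in \eqref{eig} whenever $|\zeta|\geq\eta$.

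\emph{Step 1: the unitaries $W_k$.} Take $m=t_k$ and $\rho=\eta$. Consider the contractions
\[
c_\tau=V_\tau(b-t_k)^*\,G(t_k+\eta,t_k-\eta,\tau)\,V_\tau(a-t_k)\in B,\qquad0\leq\tau\leq3.
\]
By \eqref{eig}, the range of $(\Sigma\lambda)_+$ is always contained in the line $\C V_\tau(\lambda-t_k)$. So $V_\tau(b-t_k)^*$ is isometric on $H(\Sigma b)$. If $|\zeta|>r+2\eta$, then $V_\tau(\lambda-t_k)$ lies in the range of $(\Sigma\lambda-r-\eta)_+$. Therefore every $c_\tau$ is isometric on $H(|a-t_k|-r-2\eta)$, and $c_3$ is isometric on all of $B$. Since $B$ is finite, $c_3$ is a unitary.

By Lemma \ref{isotopy}, there is a unitary $w\in B$ such that $W_k=wc_3$ agrees with $c_0$ on $H(|a-t_k|-r-3\eta)$. Recall that $V$ equals $(1,0)$ on $[\eta,\infty)$ and $(0,1)$ on $(-\infty,-\eta]$, and that $r+3\eta=\ell-\eta$. We obtain
\begin{equation}\label{Wk}
W_k=g^\pm(t_k+\eta,t_k-\eta)\quad\hbox{on }P^\pm_{t_k\pm(\ell-\eta)}.
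\end{equation}

\emph{Step 2: the midpoints.} Let $k<n$ and put $K=Q^+_{t_k}\oplus Q^-_{t_{k+1}}$. Take $m=m_k$ and $\rho=-(\ell-\eta)$, so that $(m+\rho,m-\rho)=(t_k+\eta,t_{k+1}-\eta)$. The eigenvalues \eqref{eig} are now $r+3\eta\pm|\zeta|$. Let $R_\tau(\lambda)$ be the rotation of the plane that takes $V_\tau(\lambda)$ to $V(\lambda)$, and consider
\[
c'_\tau=R_\tau(b-m_k)\,G(t_k+\eta,t_{k+1}-\eta,\tau)\,V_\tau(a-m_k).
\]
The larger eigenvalue always exceeds $r+\eta$, and both do if $|\zeta|\leq\eta$. So $V_\tau(\lambda-m_k)$ always lies in the range of $(\Sigma\lambda-r-\eta)_+$. Hence every $c_\tau'$ is an isometry.

If $|\zeta|\geq\ell-\eta$, the smaller eigenvalue is at most $0$. In that case $R_\tau(\lambda-m_k)(\Sigma\lambda)_+$ has range in $\C V(\lambda-m_k)$. In particular, the first row of this matrix vanishes for $\lambda\leq t_k$, and the second row vanishes for $\lambda\geq t_{k+1}$. So every $c'_\tau$ has range in $K$.

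For $\tau=3$ we have $|\zeta|\geq\ell-\eta$ for all $\lambda$. Hence $c_3'=V(b-m_k)u$, where $u=V(b-m_k)^*c_3'$ is an isometry of $B$, and so a unitary. By \eqref{absorb} and Lemma \ref{isotopy}, there is $w\in\U(K)$ such that
\begin{equation}\label{mid}
G(t_k+\eta,t_{k+1}-\eta,0)\,V(a-m_k)=c_0'=wV(b-m_k).
\end{equation}

\emph{Step 3: comparing the two.} The elements $g^+(t_k+\eta,t)$, for $t_k-\eta\leq t\leq t_{k+1}-\eta$, are all isometric on $P^+_{t_k+r+2\eta}$ and have range in $Q^+_{t_k}$. By Lemma \ref{isotopy} and \eqref{Wk}, there is $w^+\in\U(Q^+_{t_k})$ such that
\[
W_k=w^+g^+(t_k+\eta,t_{k+1}-\eta)\quad\hbox{on }P^+_{m_k-\eta}.
\]
In the same way, the path $g^-(s,t_{k+1}-\eta)$, for $t_k+\eta\leq s\leq t_{k+1}+\eta$, gives $w^-\in\U(Q^-_{t_{k+1}})$ such that
\[
W_{k+1}=w^-g^-(t_k+\eta,t_{k+1}-\eta)\quad\hbox{on }P^-_{m_k+\eta}.
\]
Multiplying \eqref{mid} by $\diag(w^+,w^-)\in\U(K)$ yields \eqref{link}.

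Proposition \ref{glue} now gives $d_U(a,b)\leq3(r+4\eta)$. Letting $\eta\to0$ proves the first assertion of the theorem, and with it the second inequality of \eqref{ineq}. The map $\Sigma$ preserves distances and commutes with conjugation by the unitaries of $B$. So $d_W(\Sigma a,\Sigma b)\leq d_U(\Sigma a,\Sigma b)\leq d_U(a,b)$.

Finally, if $d_U(a,b)=0$ then $d_W(\Sigma a,\Sigma b)=0$, which implies that $[(\Sigma a)_+]=[(\Sigma b)_+]$. The converse is the case $r=0$ of the first assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Evaluation at $1$ shows that $d_U(a,b)$, computed in $\Gamma(B\otimes\K)$, is at least the distance between the stable unitary orbits of $\phi(\id)$ and $\psi(\id)$. The reverse inequality follows from Subsection \ref{cones}. Now apply Theorem \ref{T1} to the finite algebra $\Gamma(B\otimes\K)$.
\end{proof}

\section{Examples and counterexamples}

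\subsection{Finiteness and the commutative suspension.}
Let $p,q$ be projections in the Cuntz algebra $\mathcal O_3$, different from $0$ and $1$, with distinct classes in $K_0(\mathcal O_3)=\mathbb Z/2$. They are not stably approximately unitarily equivalent. The algebra $\mathcal O_3$ is simple and purely infinite, and its unitary group is connected \cite{Cu}. So there is a path of unitaries $(u_\vartheta)_{0\leq\vartheta\leq\pi/2}$ with
\[
u_0pu_0^*\leq q,\qquad u_{\pi/4}=1,\qquad u_{\pi/2}(1-p)u_{\pi/2}^*\leq1-q.
\]
The same is true with $p$ and $q$ interchanged.

\begin{example}
Finiteness cannot be omitted from Theorems \ref{T1} and \ref{T2}. Indeed, the isometry $v=u_0p+u_{\pi/2}(1-p)$ satisfies $vp=qv$, and there is a similar isometry in the other direction. So the unital homomorphisms $\phi,\psi\colon\C^2\to\mathcal O_3$ given by $p$ and $q$ satisfy $\Cu(\phi\otimes\id_D)=\Cu(\psi\otimes\id_D)$ for every C*-algebra $D$.
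\end{example}

\begin{example}
The suspension used in \cite{RS} is not a complete invariant, even for unital homomorphisms into a stably finite algebra. Let $B=\Gamma(\mathcal O_3)$. Let $\phi,\psi\colon C[0,1]\to B$ be the unital homomorphisms given by the positive elements $s\mapsto sp$ and $s\mapsto sq$. Evaluating at $s=1$, we see that they are not stably approximately unitarily equivalent. We claim that
\[
\Cu(\phi\otimes\id_{C[0,1]})=\Cu(\psi\otimes\id_{C[0,1]}).
\]

Let $C$ be the algebra of continuous functions $[0,1]^2\to\mathcal O_3$ that are scalar on the diagonal. Define $x,y\in C$ by
\[
x(\lambda,\mu)=u_{\arg(\lambda+i\mu)}(\lambda p+\mu(1-p))^{1/2},\qquad y(\lambda,\mu)=\lambda q+\mu(1-q),
\]
with $x(0,0)=0$. We have $y^{1/n}x\to x$ pointwise, and so uniformly by Dini's theorem. Hence $x^*x\precsim y$ in $C$.

Let $f\colon[0,1]^2\to[0,1]$ be continuous. Composition with $(s,t)\mapsto(f(s,t),f(0,t))$ is a homomorphism from $C$ to $B\otimes C[0,1]$. It takes $x^*x$ to $(\phi\otimes\id)(f)$ and $y$ to $(\psi\otimes\id)(f)$. By symmetry, these two elements are Cuntz equivalent. By \cite{R2}, the rank identifies $\Cu(C([0,1]^2))$ with the lower semicontinuous functions from $[0,1]^2$ to $\{0,1,\dots,\infty\}$. So each of its elements is a countable sum of classes $[f]$, and the claim follows.
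\end{example}

\subsection{Domains with nontrivial $K_1$.}

\begin{example}
Theorem \ref{T2} fails for $A=C(\mathbb T)$. Cantier \cite{Ca} gives unital homomorphisms $\phi,\psi$ from $C(\mathbb T)$ to the Jiang--Su algebra $\mathcal Z$ that satisfy $\Cu(\phi)=\Cu(\psi)$ and are not approximately unitarily equivalent. (He credits Robert with the conception of the example.)

Let $C$ be a separable C*-algebra of stable rank one all of whose ideals have trivial $K_1$. By \cite[Theorem 2.1]{APS}, the order of $\Cu(C([0,1],C))$ is determined pointwise. By \cite[Theorem 3.1]{APS}, the Cuntz order of a pullback over $C$, with one of the two maps surjective, is determined coordinatewise. Hence, if $D$ is a one-dimensional NCCW complex, the order of $\Cu(\mathcal Z\otimes D)$ is determined in the quotients $\mathcal Z\otimes M_k$ given by the irreducible representations of $D$. It follows that $\Cu(\phi\otimes\id_D)=\Cu(\psi\otimes\id_D)$.
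\end{example}

\subsection{A question.}
The proof of Theorem \ref{T1} uses that $G(s,t,0)$ is diagonal. We do not know if commutative coefficients of higher dimension can replace this.

\emph{Question.} Let $\phi,\psi\colon C[0,1]\to B$ be unital homomorphisms, with $B$ stably finite. Suppose that $\Cu(\phi\otimes\id_{C(X)})=\Cu(\psi\otimes\id_{C(X)})$ for every compact metric space $X$. Are $\phi$ and $\psi$ approximately unitarily equivalent?

\section{Classification by the functors $\Cu(\cdot\otimes\id_D)$}
In this section we prove Theorems \ref{T2} and \ref{T3}. We first extract from the invariant a compatible family of embeddings. We then use Proposition \ref{glue} to obtain intertwining unitaries for the edges and the vertices of a complex, and finally we patch these together.

\subsection{Coherent pairs of homomorphisms.}
Let $C$ be a unital C*-algebra. A \emph{diagram} in $C$ consists of finitely many nodes and arrows, as follows.

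Each node $v$ carries a positive contraction $y_v\in M_{n_v}(C)$. There is a distinguished node $o$, with $n_o=1$ and $y_o=1$. For a list of nodes $L=(v_1,\dots,v_p)$, possibly with repetitions, we write $n_L=\sum n_{v_i}$ and $y_L=\diag(y_{v_1},\dots,y_{v_p})$. We use the same notation for other families of matrices indexed by the nodes.

An arrow from a list $L$ to a list $L'$ consists of a contraction $z\in M_{n_{L'},n_L}(C)$ and a positive element $x\in M_{n_L}(C)$ such that
\begin{equation}\label{arrow}
z\hbox{ maps }H(y_L)\hbox{ isometrically into }H(y_{L'}),\qquad y_Lx=x,\qquad y_{L'}zx=zx.
\end{equation}

Let $\phi,\psi\colon C\to B$ be unital homomorphisms. We call the pair $(\phi,\psi)$ \emph{coherent} if for every diagram in $C$ there are elements $g_v\in M_{n_v}(B)$ such that

(a) $g_v$ has range in $H(\psi(y_v))$, and $g_o$ is a unitary,

(b) for every arrow and every $\epsilon>0$ there is $w\in\U(H(\psi(y_{L'})))$ with
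\begin{equation}\label{natural}
w\,\psi(z)g_L=g_{L'}\phi(z)\quad\hbox{on }H(\phi(x)-\epsilon).
\end{equation}

\begin{proposition}\label{coherent}
The pair $(\phi,\psi)$ is coherent in each of the following cases.

(i) $B$ is finite and $\Cu(\phi\otimes\id_D)\leq\Cu(\psi\otimes\id_D)$ for all one-dimensional NCCW complexes $D$.

(ii) $\Cu(\Gamma(\phi)\otimes\id_D)\leq\Cu(\Gamma(\psi)\otimes\id_D)$ for all one-dimensional NCCW complexes $D$.
\end{proposition}

\begin{proof}
Fix a diagram. For a C*-algebra $S$, let $\mathcal D(S)$ be the algebra of families $((c_v),(f_e))$ of the following kind. For each node $v$, we have $c_v\in M_{n_v}(S)$. For each arrow $e\colon L\to L'$, we have a continuous function $f_e\colon[0,1]\to M_{n_L+n_{L'}}(S)$ with
\[
f_e(0)=\diag(c_L,0),\qquad f_e(1)=\diag(0,c_{L'}).
\]
The same recipe, with $S=\C$ and every $n_v$ replaced by $1$, defines a one-dimensional NCCW complex $D$. Let $N=\max n_v$. Padding with zeros identifies $\mathcal D(S)$ with a hereditary subalgebra of $M_N(S\otimes D)$, naturally in $S$.

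We define a positive contraction $X\in\mathcal D(C)$. Set $X_v=y_v$. For an arrow $e$ as in \eqref{arrow}, and for $0\leq\tau\leq\frac12$, set
\[
j_\tau=\begin{pmatrix}\cos\pi\tau\\(\sin\pi\tau)z\end{pmatrix},\qquad
k_\tau=\begin{pmatrix}(\cos\pi\tau)z&\sin\pi\tau\end{pmatrix},\qquad
X_e(\tau)=j_\tau y_Lj_\tau^*.
\]
For $\frac12\leq\tau\leq1$, set $j_\tau=j_{1/2}$, $k_\tau=k_{1/2}$, and
\[
X_e(\tau)=\diag\bigl(0,\ (2-2\tau)zy_Lz^*+(2\tau-1)y_{L'}\bigr).
\]
The elements $j_\tau$ and $k_\tau$ are contractions, and $k_\tau j_\tau=z$. By \eqref{arrow}, $j_\tau$ is isometric on $H(y_L)$ and $X_e(\tau)j_\tau x=j_\tau x$. Also by \eqref{arrow}, $k_\tau$ maps $H(X_e(\tau))$ isometrically into $H(y_{L'})$.

We claim that there is a contraction $G=((g_v),(G_e))$ in $\overline{\psi(X)\mathcal D(B)}$ such that $G^*G$ is a unit for $(\phi(X)-\frac12)_+$ and $g_o$ is a unitary.

In case (i) we have $\phi(X)\precsim\psi(X)$ in $\mathcal D(B)$, and Lemma \ref{implement} provides $G$. Since $X_o=1$, the element $g_o$ is an isometry of $B$, and so a unitary.

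In case (ii), choose a positive contraction $d\in\mathcal D(\C)$ with $d_o=1$. The path $s\mapsto sX+(1-s)d$ is a positive element of $\mathcal D(\Gamma(C))$ whose component at $o$ is $1$. Since $\Gamma(B)$ is finite, the argument of case (i) applies to this element. Evaluating at $s=1$ proves the claim.

Condition (a) is now clear. For an arrow $e$, the contractions
\[
c_\tau=\psi(k_\tau)\,G_e(\tau)\,\phi(j_\tau)
\]
are isometric on $H(\phi(x))$ and have range in $H(\psi(y_{L'}))$. We have $c_0=\psi(z)g_L$ and $c_1=g_{L'}\phi(z)$. So (b) follows from Lemma \ref{isotopy}.
\end{proof}

\subsection{Compatible intertwiners.}
In the next proposition the indices $j$, $i$, and $\sigma$ should be thought of as the edges, the vertices, and the half-edges of a complex. All the index sets are finite.

\begin{proposition}\label{key}
Let $\phi,\psi\colon C\to B$ be a coherent pair. Let $\gamma\in\R$, and let $\mu\colon\R\to[0,1]$ be continuous and equal to $1$ on $[\gamma,\infty)$. Let $h_j\in M_N(C)$ be selfadjoint elements and $p_i\in M_{N_i}(C)$ projections. For each $i$, and each $\sigma$ in a set $\Lambda_i$, let $h_\sigma=\epsilon_\sigma h_{j(\sigma)}$ with $\epsilon_\sigma=\pm1$, and let $z_\sigma\in M_{N_i,N}(C)$. Suppose that
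\begin{equation}\label{zrel}
p_iz_\sigma=z_\sigma,\qquad z_\sigma^*z_\sigma=\mu(h_\sigma),\qquad z_\sigma^*z_{\sigma'}=0\ \hbox{ for }\sigma\neq\sigma'\hbox{ in }\Lambda_i.
\end{equation}
Then for every $\delta>0$ there are unitaries $W_j\in M_N(B)$ and $U_i\in M_{N_i}(B)$ such that
\begin{gather*}
\|W_j\phi(h_j)W_j^*-\psi(h_j)\|\leq\delta,\qquad U_i\phi(p_i)U_i^*=\psi(p_i),\\
U_i\phi(z_\sigma)=\psi(z_\sigma)W_{j(\sigma)}\quad\hbox{on }H(\phi(h_\sigma)-\gamma-\delta),\hbox{ for }\sigma\in\Lambda_i.
\end{gather*}
\end{proposition}

\begin{proof}
Take a grid with $\ell=\delta/3$ and $\eta=\ell/4$, such that $(t_0,t_n)$ contains the spectra of the $h_j$ and the interval $[-|\gamma|-2\ell,|\gamma|+2\ell]$. For each $\sigma$, choose $k(\sigma)$ such that $\gamma_\sigma=\epsilon_\sigma t_{k(\sigma)}$ lies in $(\gamma,\gamma+2\ell]$. Let $f$ be $0$ on $(-\infty,\eta]$, $1$ on $[2\eta,\infty)$, and linear in between.

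Consider the diagram with the node $o$ and with one node for each of the elements
\[
y^\pm_{j,k}=f(\pm(h_j-t_k)),\qquad p_i,\qquad 1-p_i.
\]
We name these nodes after their elements. Let $y_\sigma$ be the node $y^\pm_{j(\sigma),k(\sigma)}$ with sign $\epsilon_\sigma$, so that $y_\sigma=f(h_\sigma-\gamma_\sigma)$. Write $o^N$ for the list of $N$ copies of $o$. The arrows are the following.
\begin{enumerate}
\item[(A1)] From $(y^+_{j,k},y^-_{j,k})$ to $o^N$, with
\[
z=V(h_j-t_k)^*,\qquad x=\diag((h_j-t_k-2\eta)_+,(t_k-h_j-2\eta)_+).
\]
\item[(A2)] From $o^N$ to $(y^+_{j,k},y^-_{j,k+1})$, with $z=V(h_j-m_k)$ and $x=1$.
\item[(A3)] From $(p_i,1-p_i)$ to $o^{N_i}$, with $z$ the row $(p_i,1-p_i)$ and $x=\diag(p_i,1-p_i)$.
\item[(A4)] If $\Lambda_i\neq\varnothing$, from $(y_\sigma)_{\sigma\in\Lambda_i}$ to $(p_i)$, with $z$ the row $(z_\sigma)_{\sigma\in\Lambda_i}$ and
\[
x=\diag((h_\sigma-\gamma_\sigma-2\eta)_+)_{\sigma\in\Lambda_i}.
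\]
\end{enumerate}
Each of them satisfies \eqref{arrow}. For (A1), note that $z$ acts on $H(y^+_{j,k})\oplus H(y^-_{j,k})$ by adding the two orthogonal components. For (A2), note that $m_k-\eta=t_k+3\eta$ and $m_k+\eta=t_{k+1}-3\eta$.

Let $g_o$, $g^\pm_{j,k}$, $g_{p_i}$, and $g_{1-p_i}$ be the elements given by coherence, and let $g_\sigma$ be the one at the node $y_\sigma$. We use \eqref{natural} with $\epsilon=\min(\eta,\frac12)$.

Fix $j$, and use the notation $P^\pm_t$, $Q^\pm_t$ for $a=\phi(h_j)$ and $b=\psi(h_j)$. The element $g^\pm_{j,k}$ has range in $Q^\pm_{t_k\pm\eta}$. If $w$ is the unitary attached to (A1), then the unitary $W_{j,k}=w^*(g_o\otimes1_N)$ satisfies
\[
W_{j,k}=g^\pm_{j,k}\quad\hbox{on }P^\pm_{t_k\pm3\eta}.
\]
The arrow (A2) then gives
\[
\diag(W_{j,k},W_{j,k+1})V(a-m_k)=wV(b-m_k)(g_o\otimes1_N)
\]
for some $w\in\U(Q^+_{t_k}\oplus Q^-_{t_{k+1}})$. By \eqref{absorb}, condition \eqref{link} holds. Let $W_j$ be the unitary given by Proposition \ref{glue}. Then $\|W_jaW_j^*-b\|\leq\delta$.

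By Proposition \ref{glue} (i), $W_j=u_k^\pm g^\pm_{j,k}$ on $P^\pm_{t_k\pm3\eta}$. Here $u_k^+\in\U(Q^+_t)$ for every $t<t_k$, and $u_k^-\in\U(Q^-_t)$ for every $t>t_k$. Since $\gamma_\sigma>\gamma$, we conclude that for each $\sigma$
\begin{equation}\label{track}
W_{j(\sigma)}=u_\sigma g_\sigma\ \hbox{ on }H(\phi(h_\sigma)-\gamma_\sigma-3\eta),\quad\hbox{with }u_\sigma\in\U(H(\psi(h_\sigma)-\gamma)).
\end{equation}

Now fix $i$. By (A3) there is a unitary $U_i'$ that agrees with $g_{p_i}$ on the range of $\phi(p_i)$, and with $g_{1-p_i}$ on the range of $1-\phi(p_i)$. It maps these ranges into those of $\psi(p_i)$ and $1-\psi(p_i)$. Hence $U_i'\phi(p_i)U_i'^*=\psi(p_i)$. If $\Lambda_i$ is empty we take $U_i=U_i'$. Otherwise, (A4) gives $w\in\U(H(\psi(p_i)))$ such that, for all $\sigma\in\Lambda_i$,
\begin{equation}\label{star}
w^*U_i'\phi(z_\sigma)=\psi(z_\sigma)g_\sigma\quad\hbox{on }H(\phi(h_\sigma)-\gamma_\sigma-3\eta).
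\end{equation}
The element $\psi(z_\sigma^*z_\sigma)$ is a unit for $u_\sigma-1$. So, by \eqref{zrel},
\[
w'=1+\sum_{\sigma\in\Lambda_i}\psi(z_\sigma)(u_\sigma-1)\psi(z_\sigma)^*
\]
belongs to $\U(H(\psi(p_i)))$ and satisfies $w'\psi(z_\sigma)=\psi(z_\sigma)u_\sigma$.

Set $U_i=w'w^*U_i'$. Since $w$ and $w'$ commute with $\psi(p_i)$, this unitary conjugates $\phi(p_i)$ to $\psi(p_i)$. The last assertion follows from \eqref{track} and \eqref{star}, because $\gamma_\sigma+3\eta<\gamma+\delta$.
\end{proof}

\subsection{Patching over a complex.}

\begin{theorem}\label{patch}
Let $A$ be a unital one-dimensional NCCW complex and let $\phi,\psi\colon A\to B$ be unital homomorphisms. Suppose that $T=\T$, or that $T=\C$ and $K_1(A)=0$. If $(\phi\otimes\id_T,\psi\otimes\id_T)$ is coherent, then $\phi$ and $\psi$ are approximately unitarily equivalent.
\end{theorem}

\begin{proof}
Any finite subset of $A$ can be approximated by elements that are constant near the two endpoints of the interval. After a change of parameter, we may assume that
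\[
A=\{(e,f)\in E\oplus C([-4,4],F)\mid f(-4)=\partial_0(e),\ f(4)=\partial_1(e)\},
\]
and that these elements lie in the subalgebra $A_0$ of elements that are constant on $[-4,-1]$ and on $[1,4]$. Let $B_\infty=\ell^\infty(B)/c_0(B)$. Its unitaries lift to sequences of unitaries. So it suffices to find a unitary $u\in B_\infty$ with $u\phi(a)=\psi(a)u$ for all $a\in A_0$.

Let $(e^i_{\alpha\beta})$ and $(f^j_{\alpha\beta})$ be matrix units for the simple summands of $E$ and $F$. Let $e_0=1$ if $T=\C$. If $T=\T$, let $e_0$ be the defect projection of the generating isometry. In both cases $e_0Te_0=\C e_0$.

Put $C=A\otimes T$. We identify $A$ with $A\otimes e_0$ and $F$ with $F\otimes e_0$, and we view smaller matrices as top left corners of larger ones. We write $\phi$ and $\psi$ also for $\phi\otimes\id_T$ and $\psi\otimes\id_T$. Functions on subintervals of $\R$ are extended by zero.

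\emph{Step 1: the edges.} We construct selfadjoint elements $h_j\in M_N(C)$ such that
\begin{equation}\label{hj}
\chi(h_j)=\chi\otimes f^j_{11}\quad\hbox{for all }\chi\in C_0(-3,3).
\end{equation}
For $N$ large there is a projection $p\in M_N(E\otimes T)$ such that $\partial_0(p)$ is orthogonal to $f^j_{11}$, and $\partial_0(p)+f^j_{11}$ is homotopic to $\partial_1(p)$ through projections of $M_N(F\otimes T)$. To see this, consider the two cases.

If $T=\C$ and $K_1(A)=0$, then $[f^j_{11}]$ has a preimage under $K_0(\partial_1)-K_0(\partial_0)$. After adding a multiple of $[1_E]$, this preimage is the class of a projection $p$, which we place in the lower right $(N-1)\times(N-1)$ corner. Then $\partial_0(p)+f^j_{11}$ and $\partial_1(p)$ have the same ranks, so they are homotopic.

If $T=\T$, take $p=1_E\otimes(1-e_0)$. The projections $1-e_0$ and $1$ are Murray--von Neumann equivalent in $\T$. So $\partial_0(p)+f^j_{11}$ and $\partial_1(p)=\partial_0(p)$ are equivalent in $F\otimes\T$, and hence homotopic in $M_2(F\otimes\T)$.

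Let $k_j\in M_N(C)$ have $E$-component $p$. Let it equal $\partial_0(p)$ on $[-4,-3]$ and $\partial_0(p)+\frac{t+3}{6}f^j_{11}$ at $t\in[-3,3]$, and let it follow the homotopy on $[3,4]$. Then $h_j=6k_j-3$ satisfies \eqref{hj}.

\emph{Step 2: the vertices.} Fix $i$. Write each of $\partial_0(e^i_{11})$ and $\partial_1(e^i_{11})$ as a sum of minimal projections $v_\sigma v_\sigma^*$, where $v_\sigma\in F$ and $v_\sigma^*v_\sigma=f^{j(\sigma)}_{11}$. Let $\Lambda_i$ be the disjoint union of the two index sets. Put $\epsilon_\sigma=1$ on the first and $\epsilon_\sigma=-1$ on the second, and set $h_\sigma=\epsilon_\sigma h_{j(\sigma)}$.

For a real function $\chi\in C_0(-3,0)$, let $\chi_\sigma\in A$ be the function $t\mapsto\chi(\epsilon_\sigma t)v_\sigma$. By \eqref{hj},
\[
\chi_\sigma^*\chi_\sigma=\chi^2(h_\sigma),\qquad\chi_\sigma\,g(h_\sigma)=(\chi g)_\sigma\quad\hbox{for every continuous }g\colon\R\to\R.
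\]
For $\sigma\neq\sigma'$ in $\Lambda_i$ we have $\chi_\sigma^*\chi_{\sigma'}=0$, since either $v_\sigma^*v_{\sigma'}=0$ or the two functions live on opposite halves of the interval.

Let $\Omega$ be the algebra of continuous functions on $\R$ that are constant on $(-\infty,-3]$ and vanish on $[-1,\infty)$. For $\omega\in\Omega$ and $e\in E$, let $\omega\odot e\in A$ have $E$-component $\omega(-4)e$ and value
\[
\omega(t)\partial_0(e)+\omega(-t)\partial_1(e)\quad\hbox{at }t\in[-4,4].
\]
This defines a homomorphism from $\Omega\otimes E$ to $A$.

Let $\mu$ be $0$ on $(-\infty,-3]$, $1$ on $[-2,\infty)$, and linear in between. Let $\kappa$ equal $\sqrt\mu$ on $(-\infty,-1]$, vanish on $[0,\infty)$, and be linear in between. Put $\nu=(\mu-\kappa^2)^{1/2}$, which vanishes on $(-\infty,-1]$.

Let $N_i=N(1+|\Lambda_i|)$, with blocks of size $N$ indexed by $\{0\}\cup\Lambda_i$. Let $z_\sigma\in M_{N_i,N}(C)$ be the block column with $\kappa_\sigma$ in place $0$, $\nu(h_\sigma)$ in place $\sigma$, and zeros elsewhere. Then $z_\sigma^*z_\sigma=\mu(h_\sigma)$, and $z_\sigma^*z_{\sigma'}=0$ for $\sigma\neq\sigma'$. For real $\omega\in\Omega$ we have $\nu\omega=0$, and therefore
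\begin{equation}\label{zomega}
z_\sigma\omega(h_\sigma)=(\kappa\omega)_\sigma,\qquad
\sum_{\sigma\in\Lambda_i}z_\sigma\omega(h_\sigma)z_\sigma^*=(\mu\omega)\odot e^i_{11}.
\end{equation}
Set $y=(1-\mu)\odot e^i_{11}$ and
\[
p_i=y+\sum_{\sigma\in\Lambda_i}z_\sigma z_\sigma^*.
\]
We have $yz_\sigma=z_\sigma(1-\mu)(h_\sigma)$. Hence $p_iz_\sigma=z_\sigma$ and, by \eqref{zomega},
\[
p_iy=\bigl((1-\mu)^2+\mu(1-\mu)\bigr)\odot e^i_{11}=y.
\]
So $p_i$ is a projection, and \eqref{zrel} holds.

Let $\Omega_0\subseteq\Omega$ consist of the functions that are constant on $(-\infty,-2]$. If $\omega\in\Omega_0$ is real and takes the value $\lambda$ there, then $(1-\mu)(\omega-\lambda)=0$. So \eqref{zomega} gives
\begin{equation}\label{vertex}
\omega\odot e^i_{11}=\lambda p_i+\sum_{\sigma\in\Lambda_i}z_\sigma(\omega-\lambda)(h_\sigma)z_\sigma^*.
\end{equation}

\emph{Step 3: local intertwiners.} Apply Proposition \ref{key} with $\gamma=-2$ and $\delta=1,\frac12,\frac13,\dots$. Enlarge the resulting unitaries by identity blocks to a common size $N'$. They define unitaries $W_j$ and $U_i$ of $\mathcal B=M_{N'}(B\otimes T)_\infty$ such that
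\begin{gather}
W_j\phi(h_j)=\psi(h_j)W_j,\qquad U_i\phi(p_i)=\psi(p_i)U_i,\nonumber\\
U_i\phi(z_\sigma g(h_\sigma))=\psi(z_\sigma g(h_\sigma))W_{j(\sigma)}\label{compat}
\end{gather}
for $\sigma\in\Lambda_i$ and every continuous $g$ that vanishes on $(-\infty,-2]$.

Such a function $g$ is a product of two functions of the same kind. So \eqref{compat} implies that $U_i$ conjugates $\phi(z_\sigma g(h_\sigma)z_\sigma^*)$ to $\psi(z_\sigma g(h_\sigma)z_\sigma^*)$. By \eqref{vertex}, $U_i$ intertwines $\phi$ and $\psi$ on $\Omega_0\odot e^i_{11}$. By \eqref{hj}, $W_j$ intertwines them on $C_0(-2,2)\otimes f^j_{11}$. By \eqref{zomega} and \eqref{compat},
\begin{equation}\label{collar}
U_i\phi(\chi_\sigma)=\psi(\chi_\sigma)W_{j(\sigma)}\quad\hbox{for real }\chi\in C_0(-2,-1)\hbox{ and }\sigma\in\Lambda_i.
\end{equation}

\emph{Step 4: patching.} Consider the subalgebras $J_E=\Omega_0\odot E$ and $J_F=C_0(-2,2)\otimes F$ of $A$. The maps $\phi$ and $\psi$ give homomorphisms from $\Omega_0\otimes E$ and from $J_F$ to $\mathcal B$. Extend these normally to the biduals, and set
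\[
v_E=\sum_{i,\alpha}\psi(1\otimes e^i_{\alpha1})U_i\phi(1\otimes e^i_{1\alpha}),\qquad
v_F=\sum_{j,\alpha}\psi(1\otimes f^j_{\alpha1})W_j\phi(1\otimes f^j_{1\alpha}).
\]
By Step 3, $v_E\in\mathcal B^{**}$ is a partial isometry from the support projection of $\phi(J_E)$ to that of $\psi(J_E)$. It satisfies
\[
v_E\phi(x)=\psi(x)v_E\in\mathcal B\ \hbox{ for }x\in J_E,\qquad
v_E\phi(x)=\psi(x)U_i\ \hbox{ for }x\in\Omega_0\odot Ee^i_{11}.
\]
The corresponding statements hold for $v_F$, $J_F$, and $W_j$.

Let $I=C_0(-2,-1)\odot E$, which is contained in $J_E\cap J_F$. For real $\chi\in C_0(-2,-1)$ we have $\chi^2\odot e^i_{11}=\sum_{\sigma\in\Lambda_i}\chi_\sigma\chi_\sigma^*$. By \eqref{collar},
\[
v_E\phi(\chi^2\odot e^i_{11})=U_i\phi(\chi^2\odot e^i_{11})
=\sum_{\sigma\in\Lambda_i}\psi(\chi_\sigma)W_{j(\sigma)}\phi(\chi_\sigma^*)
=v_F\phi(\chi^2\odot e^i_{11}).
\]
Both $v_E$ and $v_F$ intertwine $\phi$ and $\psi$ on $I$. So $\{x\in I\mid v_E\phi(x)=v_F\phi(x)\}$ is a closed two-sided ideal of $I$. It contains all the elements $\chi^2\odot e^i_{11}$, and hence it equals $I$.

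Let $\omega\in\Omega_0$ be $1$ on $(-\infty,-2]$ and linear on $[-2,-1]$, and put $c=\omega\odot1_E$. Then $c$ is central in $A$, and
\[
c\in J_E,\qquad 1_A-c\in J_F,\qquad c-c^2\in I.
\]
Both $v_E$ and $v_F$ intertwine $\phi(c)$ and $\psi(c)$, and $v_E\phi(c-c^2)=v_F\phi(c-c^2)$. Define
\[
u=v_E\phi(c)+v_F\phi(1_A-c)\in\mathcal B.
\]
Then
\[
u^*u=\phi\bigl(c^2+2(c-c^2)+(1_A-c)^2\bigr)=\phi(1_A),
\]
and in the same way $uu^*=\psi(1_A)$. Both projections are equal to $1_B\otimes e_0$, and the corner that this cuts from $\mathcal B$ is $B_\infty$. So $u$ is a unitary of $B_\infty$.

If $a\in A_0$, then $ca\in J_E$ and $a-ca\in J_F$. Hence
\[
u\phi(a)=\psi(ca)v_E+\psi(a-ca)v_F=\psi(a)u.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}.}

\begin{proof}[Proof of Theorem \ref{T2}]
(I) $\Rightarrow$ (II). The maps $\phi\otimes\id_D$ and $\psi\otimes\id_D$ are approximately unitarily equivalent by unitaries of the multiplier algebra. So they agree on $\Cu$.

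(II) $\Rightarrow$ (III) is trivial.

(III) $\Rightarrow$ (I). Let $A=\varinjlim A_n$. Condition (III) is inherited by the compositions $\phi_n,\psi_n$ of $\phi,\psi$ with the map $A_n\to A$. By Proposition \ref{coherent} (i), the pair $(\phi_n,\psi_n)$ is coherent. By Theorem \ref{patch}, with $T=\C$, the maps $\phi_n$ and $\psi_n$ are approximately unitarily equivalent. The images of the algebras $A_n$ have dense union, and (I) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(I) $\Rightarrow$ (II). By Subsection \ref{cones}, $\phi^\sim$ and $\psi^\sim$ are approximately unitarily equivalent by unitaries connected to $1$. The same is then true of $\phi^\sim\otimes\id_\T$ and $\psi^\sim\otimes\id_\T$. By \eqref{coneest}, $\phi^\sharp$ and $\psi^\sharp$ are approximately unitarily equivalent, and this gives (II).

(II) $\Rightarrow$ (III) is trivial.

(III) $\Rightarrow$ (I). If $A=\varinjlim A_n$, then $A^\sim$ is the inductive limit of the unital complexes $A_n^\sim$. Let $\phi_n,\psi_n\colon A_n^\sim\to(B\otimes\K)^\sim$ be the unital homomorphisms induced by $\phi^\sim$ and $\psi^\sim$. By (III) and Proposition \ref{coherent} (ii), the pair $(\phi_n\otimes\id_\T,\psi_n\otimes\id_\T)$ is coherent. By Theorem \ref{patch}, with $T=\T$, the maps $\phi_n$ and $\psi_n$ are approximately unitarily equivalent in $(B\otimes\K)^\sim$. As this holds for every $n$, we obtain (I).
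\end{proof}

\begin{thebibliography}{99}

\bibitem{ADPS} R. Antoine, M. Dadarlat, F. Perera, and L. Santiago, \emph{Recovering the Elliott invariant from the Cuntz semigroup}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{APS} R. Antoine, F. Perera, and L. Santiago, \emph{Pullbacks, $C(X)$-algebras, and their Cuntz semigroup}, J. Funct. Anal. \textbf{260} (2011); arXiv:1101.4776.

\bibitem{CT} A. Cano and A. S. Toms, \emph{New structure for Villadsen algebras of the first type}, arXiv:2610.38142.

\bibitem{Ca} L. Cantier, \emph{Towards a classification of unitary elements of C*-algebras}, arXiv:2304.01761.

\bibitem{CE} A. Ciuperca and G. A. Elliott, \emph{A remark on invariants for C*-algebras of stable rank one}, Int. Math. Res. Not. (2008).

\bibitem{CES} A. Ciuperca, G. A. Elliott, and L. Santiago, \emph{On inductive limits of type-I C*-algebras with one-dimensional spectrum}, Int. Math. Res. Not. (2011).

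\bibitem{CEI} K. T. Coward, G. A. Elliott, and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C*-algebras}, J. Reine Angew. Math. \textbf{623} (2008).

\bibitem{Cu} J. Cuntz, \emph{K-theory for certain C*-algebras}, Ann. of Math. (2) \textbf{113} (1981).

\bibitem{DL} M. Dadarlat and T. A. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. \textbf{84} (1996).

\bibitem{ELP} S. Eilers, T. A. Loring, and G. K. Pedersen, \emph{Stability of anticommutation relations: an application of noncommutative CW complexes}, J. Reine Angew. Math. \textbf{499} (1998).

\bibitem{JST} B. Jacelon, K. R. Strung, and A. S. Toms, \emph{Unitary orbits of self-adjoint operators in simple $\mathcal Z$-stable C*-algebras}, J. Funct. Anal. \textbf{269} (2015).

\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Infinite non-simple C*-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. \textbf{167} (2002).

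\bibitem{LS} E. Lanari and L. Scoccola, \emph{Rectification of interleavings and a persistent Whitehead theorem}, arXiv:2010.05378.

\bibitem{Lin} H. Lin, \emph{Unitary groups and augmented Cuntz semigroups of separable simple $\mathcal Z$-stable C*-algebras}, arXiv:2011.11215.

\bibitem{Lo} T. A. Loring, \emph{K-theory and pseudospectra for topological insulators}, Ann. Physics \textbf{356} (2015).

\bibitem{Pa} M. Pagliero, \emph{Unital embeddings of the Jiang--Su algebra are not unique}, arXiv:2610.02174.

\bibitem{Pe} G. K. Pedersen, \emph{Unitary extensions and polar decompositions in a C*-algebra}, J. Operator Theory \textbf{17} (1987).

\bibitem{R1} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012).

\bibitem{R2} L. Robert, \emph{The Cuntz semigroup of some spaces of dimension at most two}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{35} (2013).

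\bibitem{RS} L. Robert and L. Santiago, \emph{Classification of homomorphisms from $C_0(0,1]$ to a C*-algebra}, arXiv:0905.0680.

\bibitem{Th} D. J. Thouless, \emph{Quantization of particle transport}, Phys. Rev. B \textbf{27} (1983).

\end{thebibliography}

\end{document}
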